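# A rank criterion for the symmetry classification of integrable chains in 3D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garifullin and Habibullin proved that the six known integrable Toda-type lattices have open chains of length three with second-order symmetries, and proposed this property as a classification criterion. We show that the criterion needs a nondegeneracy condition, and that with such a condition it is exact. If open chains of a Toda-type lattice have second-order symmetries in both characteristic directions whose leading matrices have rank at least 23, then the lattice is equivalent to a linear one or to one of the six. The right-hand side and the cutoff conditions are arbitrary. Conversely, these lattices attain rank at least $N-1$ at every length $N$.

## 1. Introduction

We study the classification of lattices
$$u_{n,xy}=f(u_{n+1},u_n,u_{n-1},u_{n,x},u_{n,y}),\qquad \partial f/\partial u_{n\pm1}\not\equiv0. \tag{1.1}$$
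The symmetry approach [1] is hard to apply to them directly, because their higher symmetries involve nonlocal variables [2]. Put $\Delta z_n=z_{n+1}-2z_n+z_{n-1}$, $d_n=u_{n+1}-u_n$ and $h_n=e^{d_n}$. The known nonlinear integrable lattices are [3, 4]:

1. $u_{n,xy}=e^{\Delta u_n}$,
2. $u_{n,xy}=\Delta e^{u_n}$,
3. $u_{n,xy}=h_n-h_{n-1}$,
4. $u_{n,xy}=(\Delta u_n)\,u_{n,x}$,
5. $u_{n,xy}=(h_n-h_{n-1})\,u_{n,x}$,
6. $u_{n,xy}=(d_{n-1}^{-1}-d_n^{-1})\,u_{n,x}u_{n,y}$.

Habibullin and coauthors [5–8] classified the lattices that are affine in each of $u_{n,x},u_{n,y}$ and have Darboux-integrable reductions of every length. Another special class was treated in [9]. For general $f$, which they report as open, Garifullin and Habibullin [10] suggested a simpler test. They proved that open chains of length three of lattices 1)–6) have second-order symmetries, and proposed the existence of such symmetries as the criterion.

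Here we determine what this test detects. Without a further condition it is passed by a family containing an arbitrary function of two variables (Proposition 3.2). With a lower bound on the rank of the symmetry, it selects exactly the linear lattices and 1)–6), for general $f$ (Theorem 3.3). This is our main result. It does not assume Darboux integrability, and a chain of one fixed length suffices.

Theorem 3.1 extends the theorem of [10] to all lengths. Its formulas are finite counterparts of the nonlocal symmetries of Shabat and Yamilov [3]. Habibullin and Khakimova [11] eliminated the nonlocal variables in this way for the Volterra lattice, and general constructions of symmetries from integrals are given in [12, 13]. The characteristic vector fields of Section 4 come from [14, 5–8], and conditions of Cartan type like those in Section 6 go back to [14].

## 2. Open chains and the rank of a symmetry

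All functions are complex and meromorphic. Every $u_n$ ranges over the same disc, and domains are shrunk when necessary. We write $p_n=u_{n,x}$, $q_n=u_{n,y}$, $r_n=u_{n,xx}$. For a function centred at the site $n$, the subscripts $+,0,-$ denote derivatives in $u_{n+1},u_n,u_{n-1}$.

An *open chain* of length $N$ is a system $u_{n,xy}=f_n$, $1\le n\le N$, in which $f_2,\dots,f_{N-1}$ are given by (1.1) and
$$f_1(x,y,u_1,u_2,p_1,q_1),\qquad f_N(x,y,u_N,u_{N-1},p_N,q_N)$$
are arbitrary. The *standard* chains are those of [10]:

- for 1), $f_1=f_N=0$;
- for 2), $e^{u_0}$ and $e^{u_{N+1}}$ are replaced by $0$;
- for 3) and 5), $h_0=h_N=0$;
- for 4) and 6), $u_0$ and $u_{N+1}$ are constants.

An *$x$-symmetry* is a symmetry of the form
$$U_t=G=A(x,y,U,U_x)U_{xx}+B(x,y,U,U_x),\qquad U=(u_1,\dots,u_N)^T.$$
Its *rank* is the generic rank of $A$. We define $y$-symmetries in the same way.

Lattices are *equivalent* if they are related by substitutions $u_n=\varphi_n(x,y,v_n)$, scalings of $x,y$, and the interchange $x\leftrightarrow y$. These transformations preserve open chains and ranks.

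Let $a_n=\partial f_n/\partial p_n$, $b_n=\partial f_n/\partial q_n$, and $H=(\partial f_n/\partial u_k)+\operatorname{diag}(a_nb_n-D_xa_n)$. The determining equation for $G$ is
$$(D_x-b_n)Z_n=(HG)_n,\qquad Z_n=(D_y-a_n)G_n. \tag{2.1}$$
One special case is used twice below. Suppose $f_n=a_nP_n$, where $P_n=p_n-g$, $g$ is constant, and $a_n=\alpha_n(U)q_n+\beta_n(U)$. Put $G_n=P_n\hat G_n$ and $\tau_n=g(a_{n,+}+a_{n,0}+a_{n,-})$. Then $Z_n=P_nD_y\hat G_n$, and (2.1) becomes
$$(D_x-\alpha_nP_n)Z_n=a_{n,+}P_nP_{n+1}(\hat G_{n+1}-\hat G_n)-a_{n,-}P_{n-1}P_n(\hat G_n-\hat G_{n-1})-\tau_nP_n\hat G_n. \tag{2.2}$$

## 3. Symmetries of open chains

**Theorem 3.1.** *For every $N\ge3$, the standard chains of 1)–6) have $x$- and $y$-symmetries of rank at least $N-1$.*

*Proof.* Define
$$(Sz)_n=z_n+2\sum_{k=1}^{n-1}z_k,\qquad(\tilde Sz)_n=(Sz)_n-\frac2{N+1}\sum_{k=1}^N(N+1-k)z_k.$$
Then $\operatorname{rank}S=N$ and $\operatorname{rank}\tilde S\ge N-1$. For both operators, components $n+1$ and $n$ differ by $z_n+z_{n+1}$. If $z_0=z_{N+1}=0$, then $(\tilde S\Delta z)_n=z_{n+1}-z_{n-1}$.

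3\) Take $G_n=(Sr)_n+p_n^2$ and $\xi_n=p_n+p_{n+1}$. Then $D_yG_n=h_n\xi_n-h_{n-1}\xi_{n-1}$ and $D_x(h_n\xi_n)=h_n(G_{n+1}-G_n)$, which gives (2.1).

1\) The field $u_1$ decouples, and $d_1,\dots,d_{N-1}$ satisfy the standard chain 3) of length $N-1$. Use its symmetry, with $G_1=0$.

2\) Take $\xi=\tilde Sp$ and $G_n=(D_x+p_n)\xi_n$. Then $D_y\xi_n=e^{u_{n+1}}-e^{u_{n-1}}$. Hence $D_yG_n=\Delta(e^{u_n}\xi_n)$, while $D_x(e^{u_n}\xi_n)=e^{u_n}G_n$.

4)–6) Put $\ell_n=\ln p_n$ and $G_n=p_n\hat G_n$, with the following data.

| Lattice | $\hat G_n$ | $M_n$ | $m_n$ |
|---|---|---|---|
| 4) | $D_x(\tilde S\ell)_n$ | $1$ | $1$ |
| 5) | $D_x(S\ell)_n+p_n$ | $h_n$ | $1$ |
| 6) | $D_x\big[(S\ell)_n-2\sum_{k=0}^{n-1}\ln d_k\big]$ | $d_n^{-2}$ | $q_n$ |

In each case $a_{n,+}=m_nM_n$, $a_{n,-}=m_nM_{n-1}$ and $D_xm_n=\alpha_np_nm_n$. Using $D_y\ell_n=a_n$, the sums telescope and give, with $p_0=p_{N+1}=0$,
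$$\hat G_{n+1}-\hat G_n=D_x\ln(M_np_np_{n+1}),\qquad D_y\hat G_n=m_n(M_np_{n+1}-M_{n-1}p_{n-1}).$$
These identities imply (2.2) with $g=0$.

Only 4) and 5) are not symmetric in $x,y$. After the interchange they read $u_{n,xy}=b_nq_n$. It then suffices to have $D_yG_n=\zeta_nq_n$ with $D_x\zeta_n=D_tb_n$.

For 4), let $L_n=(Sp)_n+\sum_{k=0}^{n-1}d_k^2$ for $0\le n\le N+1$. Then $D_yL_n=(d_n+d_{n-1})q_n$ for $1\le n\le N$, and $D_yL_{N+1}=0$. Take
$$G_n=D_x\Big(L_n-\frac{n}{N+1}L_{N+1}\Big),\qquad\zeta_n=(D_x+b_n)(d_n+d_{n-1})=\Delta L_n.$$

For 5), let $L_n=(Sp)_n+2\sum_{k=1}^{n-1}h_k$, so that $D_yL_n=(h_n+h_{n-1})q_n$. Take $G_n=D_xL_n+p_n^2$ and $\xi_n=p_n+p_{n+1}+h_n$. Then $\zeta_n=h_n\xi_n-h_{n-1}\xi_{n-1}$ and $D_x(h_n\xi_n)=h_n(G_{n+1}-G_n)$. ∎

**Proposition 3.2.** *For any function $\phi(s,t)$, the lattice*
$$u_{n,xy}=\alpha_np_nq_n,\qquad\alpha_n=\partial_{u_n}\big[\phi(u_{n-1},u_n)+\phi(u_n,u_{n+1})\big],$$
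*with constant $u_0,u_{N+1}$, has $x$- and $y$-symmetries of rank one for every $N$. For $\phi=st$ it is equivalent neither to a linear lattice nor to any of 1)–6).*

*Proof.* The function $W=\sum_{n=1}^N\ln p_n-\sum_{n=0}^N\phi(u_n,u_{n+1})$ satisfies $D_yW=0$. For $\hat G_n=D_xW$, both sides of (2.2) vanish. The $y$-direction is the same.

An equivalence multiplies $M=\alpha_{n,+}$ by $(\partial\varphi_n/\partial v_n)(\partial\varphi_{n+1}/\partial v_{n+1})$. It therefore preserves each of the conditions $M=0$ and $\partial_{u_n}\partial_{u_{n+1}}\ln M=-2M$. Linear lattices and 1)–5) satisfy the first, and 6) satisfies the second. For $\phi=st$ we have $M=1$, and neither holds. ∎

**Theorem 3.3.** *For a lattice (1.1) the following are equivalent.*

*(a) Some open chain has an $x$-symmetry of rank at least $23$, and some open chain has a $y$-symmetry of rank at least $23$.*

*(b) For every $N\ge3$, some open chain of length $N$ has $x$- and $y$-symmetries of rank at least $N-1$.*

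*(c) The lattice is equivalent to one with $f$ affine in all its arguments, or to one of 1)–6).*

For affine $f$, take $u_0=u_{N+1}=0$ and the symmetries $U_{xx}$, $U_{yy}$. Together with Theorem 3.1, this gives (c)⇒(b). Taking $N=24$ gives (b)⇒(a). Sections 4–6 and the Appendix prove (a)⇒(c).

## 4. Consequences of the determining equation

Assume (a), and let $G$ be an $x$-symmetry of rank at least 23. The *depth* of a site is $\operatorname{dep}k=\min(k,N+1-k)$. We use two elementary facts.

**(F1)** Let $\sigma\neq0$ be a vector supported on three consecutive sites, and let $\sigma^k$ be its shift centred at $k$. The $\sigma^k$ are linearly independent. If the first or last nonzero entry of a covector $\nu$ is at the site $m$, then $\nu(\sigma^k)\ne0$ for some $k$ with $|k-m|\le1$. To see this, place the opposite extreme entry of $\sigma^k$ at $m$.

**(F2)** If $\operatorname{codim}V\le8$, then $AV$ is not annihilated by $N-14$ independent covectors, since otherwise $\operatorname{rank}A\le22$. Note that there are $N-14$ sites of depth at least 8.

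The right side of (2.1) contains no third derivatives. Hence $Z_i$ does not depend on $r$, that is,
$$D_yA_{ij}=(a_i-a_j)A_{ij}. \tag{4.1}$$
The left side of (2.1) is now affine in $r$. The right side has the quadratic part $-(\partial^2f_i/\partial p_i^2)\,r_i\sum_jA_{ij}r_j$. Some row of $A$ other than the first and last is nonzero, so $f$ is affine in $p$. The $y$-symmetry shows that $f$ is affine in $q$. Thus
$$f=\alpha pq+\beta p+\gamma q+\delta,\qquad a=\alpha q+\beta,\qquad b=\alpha p+\gamma,$$
with coefficients depending on $u_{n+1},u_n,u_{n-1}$.

For $\operatorname{dep}i\ge2$, the coefficient of $r_j$ in (2.1) gives
$$\partial Z_i/\partial p_j=(HA)_{ij}. \tag{4.2}$$
Put $K_{ij}=\partial G_i/\partial p_j$. The derivative $\partial(D_xf_l)/\partial p_j$ equals $H_{lj}$ for $l\ne j$, and $H_{jj}+2D_xa_j$ for $l=j$. So, for $i,j$ of depth at least 3, (4.2) reads
$$(D_y-a_i+a_j)K_{ij}=[H,A]_{ij}-2A_{ij}D_xa_j. \tag{4.3}$$

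On functions of $x,y,U,U_x$, regard $D_y$ as a vector field with the $q_k$ as parameters. Set
$$Y_k=\frac{\partial D_y}{\partial q_k}=\partial_{u_k}+b_k\partial_{p_k}\quad(2\le k\le N-1),\qquad R=D_y-\sum_{k=3}^{N-2}q_kY_k.$$
Let $\mathfrak h$ be the span, over meromorphic functions of $U,U_y$, of all multiple commutators of $R,Y_3,\dots,Y_{N-2}$. Its elements have the form
$$v=\sum_{j=2}^{N-1}(s_jp_j+t_j)\partial_{p_j},$$
with $s_j,t_j$ functions of $U,U_y$. We call $s(v)=(s_j)$ the *linear part* of $v$.

For $\operatorname{dep}k\ge3$, the field $X_k=[Y_k,D_y]$ lies in $\mathfrak h$ and is supported on $k-1,k,k+1$. Its components at $k\pm1$ are $\partial f_{k\pm1}/\partial u_k\ne0$. Its linear part $s^k$ is given by
$$s^k_{k\pm1}=a_{k\pm1,\mp},\qquad s^k_k=a_{k,0}-D_y\alpha_k.$$
We call $a$ *trivial* if $s^k=0$, that is, if $\alpha$ depends only on $u_n$ and $\beta$ is constant. Triviality of $b$ is defined in the same way, with $\gamma$ in place of $\beta$.

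**Lemma 4.1.** *If $\Phi(x,y,U,U_x)$ satisfies $D_y\Phi=(\sum\nu_ja_j)\Phi$ with integers $\nu_j$, then $v\Phi=\nu(s(v))\Phi$ for all $v\in\mathfrak h$.*

*Proof.* Adjoin variables $\psi_j$. Prolong a field with $p_j$-components $v_j$ by adding $\sum_j(\partial v_j/\partial p_j)\psi_j\partial_{\psi_j}$. For our fields this respects commutators, since $p_j$ occurs only in $v_j$. The function $\Phi\prod\psi_j^{-\nu_j}$ is annihilated by the prolonged $D_y$. It is therefore annihilated by the prolongations of $Y_k$, $R$ and $\mathfrak h$. ∎

**Lemma 4.2.** *If $a$ is nontrivial, there is a function $g(u_n)$ such that $f=a\,(p-g)+g'q$.*

The proof is in the Appendix.

In each of the next two sections we replace $p_j$, $2\le j\le N-1$, by a coordinate $\ell_j$ such that the coefficients of $Y_k$ and $X_k$ do not depend on $\ell$. Write $X_k=\sigma^k\cdot\partial_\ell$. Let $V\subset\mathbb C^N$ be the span of all values of the $\sigma^k$ with $\operatorname{dep}k\ge5$, and put $\partial_w=w\cdot\partial_\ell$.

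Commuting $X_k$ with $Y_l$ differentiates $\sigma^k$ in $u_l$, and the coefficients of the $q_l$ in $X_k$ are themselves commutators. So all partial derivatives of $\sigma^k$ define elements of $\mathfrak h$. At a regular point, these derivatives and $\sigma^k$ span the same space as the values of $\sigma^k$. Together with (F1), this proves:

**(F3)** We have $\partial_w\in\mathfrak h$ for $w\in V$, and $\operatorname{codim}V\le8$. A covector whose first or last nonzero entry has depth at least 6 does not vanish on $V$.

## 5. Nontrivial $a$: lattices 4)–6)

Suppose that $a$ or $b$ is nontrivial. After interchanging $x,y$ if necessary, $a$ is nontrivial. Apply Lemma 4.2 and straighten the vector field $g(u)\partial_u$. Then $f=aP$, where $P=p-g$ and $g$ is constant. By (1.1), $a_\pm\ne0$. Take $\ell_j=\ln P_j$, so that $D_y\ell_j=a_j$ and $\sigma^k=s^k$.

Call a function *neutral* if all $\partial_w$, $w\in V$, annihilate it. The fields $R,Y_k,D_y$ commute with the $\partial_w$. Monomials in the $P_j$ are exponentials along $V$. By (F3), two monomials give different exponentials if the first or last variable in their ratio has depth at least 6. This justifies each comparison of neutral coefficients below.

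**Step 1. The leading matrix.** For $2\le i,j\le N-1$ put $\hat A_{ij}=A_{ij}P_j/P_i$ and $z_j=D_x\ell_j-\alpha_jP_j$. Then
$$\hat G_i=\sum_j\hat A_{ij}z_j+(A_{i1}r_1+A_{iN}r_N)/P_i+\hat B_i(x,y,U,U_x).$$
By (4.1), $D_y\hat A_{ij}=0$. By Lemma 4.1, the functions $\hat A_{ij}$, $A_{i1}/P_i$, $A_{iN}/P_i$ are neutral.

Let $\hat A_i$ be the $i$-th row of $\hat A$, and put $\omega_i=\hat A_{i+1}-\hat A_i$. Equations (4.2) and (2.2) give, for $w\in V$,
$$\partial_wZ_i=a_{i,+}P_iP_{i+1}\,\omega_i(w)-a_{i,-}P_{i-1}P_i\,\omega_{i-1}(w)-\tau_iP_i\,\hat A_i(w).$$
For $\operatorname{dep}i\ge7$, impose $\partial_v\partial_wZ_i=\partial_w\partial_vZ_i$ and compare the three monomials. We obtain, on $V$,
$$\omega_i(w)=c_i(w_i+w_{i+1}),\qquad\omega_{i-1}(w)=c_{i-1}(w_{i-1}+w_i),$$
and also $\hat A_i(w)=k_iw_i$ if $\tau\ne0$. The $c_i,k_i$ are neutral and are annihilated by $D_y$. Hence
$$Z_i=c_ia_{i,+}P_iP_{i+1}-c_{i-1}a_{i,-}P_{i-1}P_i-\tau_ik_iP_i+\text{neutral}. \tag{5.1}$$

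**Step 2. The lower-order terms.** Let $\operatorname{dep}i\ge8$ and $E_i=\hat B_{i+1}-\hat B_i$. Since $D_yz_j=\sum_kP_ks^k_j+\tau_j$ and $D_y\hat G_i=Z_i/P_i$, we have
$$D_yE_i=\frac{Z_{i+1}}{P_{i+1}}-\frac{Z_i}{P_i}-\sum_k\omega_i(s^k)P_k+\text{neutral}. \tag{5.2}$$
The right side is a combination of $1$, $P_i^{-1}$, $P_{i+1}^{-1}$ and the $P_k$, with neutral coefficients. This class is preserved by $R$ and the $Y_k$, and it contains $RE_i$ and $Y_kE_i$. It therefore contains $\partial_wE_i$ for all $w\in V$. Integrating, $E_i$ is a member of the class plus a function that is affine along $V$.

Let $\varepsilon_k$ be the coefficient of $P_k$ in $E_i$. From (5.1) and (5.2),
$$\begin{aligned}(D_y+a_{i+2})\varepsilon_{i+2}&=(c_{i+1}-c_i)a_{i+1,+},\\(D_y+a_{i+1})\varepsilon_{i+1}&=-c_i(2a_{i,+}+s^{i+1}_{i+1}),\\(D_y+a_i)\varepsilon_i&=-c_i(2a_{i+1,-}+s^i_i).\end{aligned} \tag{5.3}$$
The coefficient of $q_{i+3}$ in the first equation gives $Y_{i+3}\varepsilon_{i+2}=0$. Apply $Y_{i+3}$ to that equation and use $X_{i+3}\varepsilon_{i+2}=0$. The result is $a_{i+2,+}\varepsilon_{i+2}=0$. Thus $\varepsilon_{i+2}=0$ and $c_{i+1}=c_i$.

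So all these $c_i$ equal one function $c$. By (F2), applied to the space $\operatorname{diag}(P)V$, we have $c\ne0$. If $\tau\neq0$, then $k_{i+1}w_{i+1}-k_iw_i=c(w_i+w_{i+1})$ on $V$. Two consecutive values of $i$ give $k_{i+1}=c=-c$, a contradiction. Hence $\tau=0$, and the substitution $u_n=v_n+gx$ makes $g=0$.

**Step 3. Equations for $a$.** If $\alpha$ depends only on $u_n$, a point change makes $\alpha=0$, so $f=\beta p$. Otherwise $b$ is nontrivial too. Steps 1 and 2 in the $y$-direction then give a substitution $u_n=\varphi(v_n+\tilde gy)$ after which $f$ vanishes at $q=0$. It still vanishes at $p=0$, so $f=\alpha pq$.

The transformed lattice satisfies (a), so Steps 1 and 2 apply to it with $g=0$. In both cases $\alpha_\pm a=\alpha a_\pm$.

Fix $i$ with $\operatorname{dep}i\ge10$, and write $\varepsilon_i=c(\lambda+\alpha_i)$ and $\varepsilon_{i+1}=c(\mu+\alpha_{i+1})$. In equations $i$ and $i+1$ of (2.2), put $z=0$ and $r_1=r_N=0$. Then $D_xP_j=\alpha_jP_j^2$, and $D_xc$ is neutral because $Y_kc=0$. The neutral term of (5.1) contributes only monomials of degree at most one. The coefficients of $P_i^2P_{i+1}$ and $P_iP_{i+1}^2$ give
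$$\lambda=\partial_{u_i}\ln a_{i,+}=\partial_{u_i}\ln a_{i+1,-},\qquad\mu=\partial_{u_{i+1}}\ln a_{i,+}=\partial_{u_{i+1}}\ln a_{i+1,-}. \tag{5.4}$$
Therefore $\lambda,\mu$ depend only on $s=u_i$ and $t=u_{i+1}$. The last two equations of (5.3) become
$$\begin{aligned}(D_y+a_{i+1})\mu+\alpha_{i+1}a_{i+1}+a_{i+1,0}+2a_{i,+}&=0,\\(D_y+a_i)\lambda+\alpha_ia_i+a_{i,0}+2a_{i+1,-}&=0.\end{aligned} \tag{5.5}$$

**Step 4. The case $f=\beta p$.** The terms with $q$ in (5.5) show that $\lambda,\mu$ are constant. The first equation shows that $\beta_{+-}=0$. Hence, by (5.4),
$$\beta_{i,+}=\kappa e^{\lambda s+\mu t},\qquad\beta_{i+1,-}=\kappa'e^{\lambda s+\mu t},\qquad\kappa\kappa'\neq0.$$
Differentiating the first equation of (5.5) in $u_{i+2}$ gives $\lambda=-\mu$.

If $\mu=0$, then (5.5) gives $\beta_0=-2\kappa=-2\kappa'$. So $\beta=\kappa\Delta u_n+\text{const}$. A shift of $u_n$ by a multiple of $n^2$ and a scaling give 4).

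If $\mu\ne0$, subtract the second equation, shifted by one site, from the first. This gives
$$\mu\beta_n=\kappa'e^{\mu d_n}-\kappa e^{\mu d_{n-1}}.$$
Comparison with $\beta_+$ gives $\kappa'=\kappa$, and a scaling gives 5).

**Step 5. The case $f=\alpha pq$.** The coefficient of $q_i$ in the first equation of (5.5) gives $\mu_s=-2\alpha_{i,+}$. The coefficient of $q_{i+1}$ in the second gives $\lambda_t=-2\alpha_{i+1,-}$. By (5.4),
$$\alpha_{i,+}=\alpha_{i+1,-}=M(s,t),\qquad(\ln M)_{st}=-2M.$$
Liouville's formula gives $M=\varphi'(s)\psi'(t)/(\psi(t)-\varphi(s))^2$. Take $\varphi(u_n)$ as the new dependent variable. Then
$$\lambda=\frac2{\psi(t)-s},\qquad\alpha_i=\rho(u_i,u_{i-1})-\frac1{\psi(u_{i+1})-u_i}.$$
The coefficient of $q_i$ in the second equation of (5.5) is $\lambda_s+\alpha\lambda+\alpha^2+\alpha_0=\rho_0+\rho^2$, and it must vanish. As $\rho_-\neq0$, we get $\rho=1/(u_i-\chi(u_{i-1}))$ for some function $\chi$. The relation $\alpha_{i+1,-}=M$ now reads
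$$\frac{\chi'(s)}{(t-\chi(s))^2}=\frac{\psi'(t)}{(\psi(t)-s)^2}.$$
Integration in $t$ shows that $\psi$ is a Möbius map, and comparison of poles gives $\chi=\psi^{-1}$.

So the $n$-th equation is equation 6) for the triple $\psi^{-1}(u_{n-1}),\,u_n,\,\psi(u_{n+1})$. Equation 6) is invariant under simultaneous Möbius maps of its three fields. The substitution $v_n=\psi^n(u_n)$, with $\psi^n$ the $n$-th iterate, therefore gives 6).

## 6. Trivial $a$ and $b$: lattices 1)–3)

A point change makes $\alpha=0$, and $\beta,\gamma$ are constants. Put $F_n=\delta_n+\beta\gamma u_n$. We may assume that $F$ is not affine, since otherwise (c) holds.

Primes denote differentials in $U$, and $\nabla_v=v\cdot\partial_U$. We have $H=F'$ outside the two end rows. Take $\ell=p$, so that $\sigma^k=\partial F/\partial u_k$. All linear parts vanish, so $\partial_wA=0$ for $w\in V$.

**Step 1. Two identities.** For $v,w\in V$ put $Q(v,w)=\frac12\partial_v\partial_wG$. In rows of depth at least 3, equation (4.3) gives
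$$D_y(Kw)=[H,A]w. \tag{6.1}$$
In these rows $Kw$ and $Q$ are annihilated by all $Y_k$. By (4.1), so are the entries $A_{ij}$ with $2\le i,j\le N-1$. Applying $Y_k$ to (6.1) gives
$$2Q(\sigma^k,w)=(\sigma^k)'Aw-A(\sigma^k)'w,\qquad\operatorname{dep}k\ge5. \tag{6.2}$$

Next apply $\partial_w^2$ to (2.1). We use $[\partial_w,D_x]=\nabla_w+\beta\,w\cdot\partial_q$, the relation $\partial_wZ=HAw$ from (4.2), and $\nabla_wA_{ij}=0$ for the entries just named. In rows of depth at least 4 we get
$$F''(w,Aw)=F'Q(w,w). \tag{6.3}$$
The flows of the $Y_k$ change $u_2,\dots,u_{N-1}$ freely and fix the entries of $A,Q$ that occur here. We may thus freeze $A,Q$ at any generic point and treat (6.2), (6.3) as identities in $U$ with constant coefficients.

**Step 2. Roots.** The components of $\sigma^n$ generate a nonzero finitely generated module over $\mathbb C[\partial_{u_{n-2}},\dots,\partial_{u_{n+2}}]$. By the Nullstellensatz it has a one-dimensional quotient. So there is a linear functional $\epsilon$ on it with
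$$\epsilon\circ\partial_{u_k}=\theta_k\,\epsilon,\qquad\eta:=\epsilon(\sigma^n)\ne0.$$
Call such a covector-vector pair $(\theta,\eta)$ a *root*. Its shifts $(\theta^n,\eta^n)$ are roots, and $\eta^n\in V$ for $\operatorname{dep}n\ge5$. Applying $\epsilon$ to (6.2) gives
$$2Q(\eta,w)=\theta(Aw)\eta-\theta(w)A\eta. \tag{6.4}$$

We claim that $\theta\ne0$. Otherwise $Q(\eta^n,\cdot)=0$. For $m,n$ of depth at least 6, (6.2) then gives
$$F''(\eta^m,A\eta^n)=AF''(\eta^m,\eta^n).$$
The left side is skew in $m,n$ by (6.3), and the right side is symmetric. So both vanish in rows of depth at least 4.

By (F1), the restrictions of the $\eta^n$ to any three consecutive sites span $\mathbb C^3$. Since $F''\ne0$, some $F''(\eta^m,\eta^n)$ is nonzero, and necessarily $|m-n|\le4$. Its shifts give $N-14$ independent vectors whose images under $A$ lie in six rows. Then $\operatorname{rank}A\le20$, a contradiction.

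**Step 3. $F$ is a sum of exponentials.** Let $\operatorname{dep}n\ge8$, so that $\theta|_V\neq0$ by (F3). Polarize (6.3) and substitute (6.4). For $w\in V$ and $\operatorname{dep}i\ge4$ we get
$$(\nabla_{Aw}-\theta(Aw))\nabla_\eta F_i+(\nabla_w+\theta(w))\nabla_{A\eta}F_i=0. \tag{6.5}$$
Differentiating in $u_n$ and applying $\epsilon$ gives $\theta(A\eta)=0$. Taking $w=\eta$ then gives $(2\nabla_\eta+\theta(\eta))\nabla_{A\eta}F_i=0$.

Apply $2\nabla_\eta+\theta(\eta)$ to (6.5). It follows that
$$\Phi_i=(2\nabla_\eta+\theta(\eta))\nabla_\eta F_i$$
satisfies $(\Phi_i'-\Phi_i\theta)(Aw)=0$ for all $w\in V$. If the covector $\Phi_i'-\Phi_i\theta$ were nonzero at some point, its shifts would contradict (F2). Hence
$$(2\nabla_\eta+\theta(\eta))\nabla_\eta F_i=\text{const}\cdot e^{\theta(U)}. \tag{6.6}$$

Thus every $F_i$ is annihilated by $(\nabla_\eta-\theta(\eta))(2\nabla_\eta+\theta(\eta))\nabla_\eta$, for every shift of $\eta$. If $\theta(\eta)=0$, then $F_i$ is a polynomial, which forces $\theta=0$. So $\theta(\eta)\ne0$, and the cubic has three distinct zeros. The commuting operators $\nabla_{\eta^n}$ span all derivatives acting on $F_i$, so $F_i$ is a finite sum of exponentials:
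$$F=\kappa_0(\dots,1,1,\dots)+\sum_{\theta\ne0}\eta_\theta\,e^{\theta(U)}.$$
Each pair $(\theta,\eta_\theta)$ that occurs is a root. By (6.6), any two distinct exponents satisfy
$$\tilde\theta(\eta_\theta)\in\{0,\,-\tfrac12\theta(\eta_\theta)\},\qquad\theta(\eta_\theta)\neq0. \tag{6.7}$$

**Step 4. The exponents.** Introduce Laurent polynomials $\theta[z]=\sum\theta_kz^k$ and $\eta[z]=\sum\eta_kz^{-k}$. The coefficients of $\tilde\theta[z]\,\eta[z]$ are the values on $\eta$ of the shifts of $\tilde\theta$. Since only nearest neighbours interact, (6.7) gives
$$\theta[z]\,\eta_\theta[z]=\tfrac12\theta(\eta_\theta)\,(2-j_+z-j_-z^{-1}),\qquad j_\pm\in\{0,1\}.$$
So all zeros of $\theta[z]$ and $\eta_\theta[z]$ in $\mathbb C^*$ are positive real numbers.

If $\tilde\theta$ is not a shift of $\theta$, then by (6.7) all nonzero coefficients of $\tilde\theta[z]\,\eta_\theta[z]$ are equal. This product has no positive zeros, so both factors are monomials. If there were two shift orbits of exponents, this would apply to every root, and $F_n$ would depend on $u_n$ alone. That contradicts (1.1).

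Hence there is one orbit, and $F_\pm\neq0$ forces $j_\pm=1$. The three ways of factoring $(1-z)^2$ give
$$F_n-\kappa_0=\kappa e^{\lambda\Delta u_n},\qquad\kappa(e^{\lambda d_n}-e^{\lambda d_{n-1}}),\qquad\text{or}\qquad\kappa\,\Delta e^{\lambda u_n}. \tag{6.8}$$

**Step 5. The constants.** Applying $\partial_v$ to (6.1) gives $(D_y+\beta)Q=0$, whereas (6.4) gives $D_yQ(\eta,w)=0$. If $\beta\ne0$, then $Q(\eta,w)=0$. Applying $\theta$ to (6.4) now gives $\theta^n(AV)=0$ whenever $\operatorname{dep}n\ge8$, contrary to (F2). So $\beta=0$, and the $y$-symmetry gives $\gamma=0$.

In the first two cases of (6.8), the substitution $u_n=v_n+\kappa_0xy$ and a scaling give 1) and 3).

In the third case, scale so that $F_n=\Delta e^{u_n}+\kappa_0$. Take $\theta(U)=u_n$ and $\eta=(1,-2,1)$ centred at $n$. The coefficient of $e^{u_{n+1}}$ in (6.5) gives
$$(Aw)_{n+1}-(Aw)_n=-(w_n+w_{n+1})(A\eta)_{n+1}.$$
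By (F2), we can choose $n$ of depth at least 8 with $(A\eta)_{n+1}\ne0$.

Differentiating (2.1) in $q_k$ shows that $\partial G_i/\partial u_k$ depends only on $y$, for $2\le i,k\le N-1$. Hence $Z_i$ is $e^{u_n}\xi_i$ plus a function affine in $u_n$, where $\xi=K\eta+p_nA\eta$. Put $J=\xi_n+2\xi_{n+1}$.

Add equation $n$ of (2.1) to twice equation $n+1$. The terms $e^{u_n}G_n$ cancel, and the coefficient of $e^{u_n}$ shows that $(D_x+p_n)J$ depends only on $y$. The coefficients of the $r_j$ show that $J$ is independent of $U_x$. Since $J$ is also independent of $u_n$, the coefficient of $p_n$ gives $J=0$. Using $(A\eta)_n=\theta(A\eta)=0$, this says
$$(K\eta)_n+2(K\eta)_{n+1}+2p_n(A\eta)_{n+1}=0.$$
Apply $D_y$ and use (6.1). The only term free of exponentials is $2\kappa_0(A\eta)_{n+1}$. So $\kappa_0=0$, and the lattice is 2). This proves Theorem 3.3. ∎

## Appendix. Proof of Lemma 4.2

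For $\operatorname{dep}i\ge4$, the $i$-th components of the elements of $\mathfrak h$ form a subalgebra of $\langle\partial_{p_i},p_i\partial_{p_i}\rangle$. It is spanned by fields with coefficients depending only on $u_{i-1},u_i,u_{i+1}$, and up to a shift it does not depend on $i$. Since $a$ is nontrivial, it contains an element with nonzero linear part.

*Dimension one.* The subalgebra is spanned by $(p_i-g)\partial_{p_i}$ with $g=g(u_{i-1},u_i,u_{i+1})$. Brackets with $Y_k$ and $D_y$ preserve $\mathfrak h$, so $Y_k(p_i-g)$ and $D_y(p_i-g)$ vanish at $p_i=g$. For $k=i\pm1$ this says that $g$ depends only on $u_i$. For $D_y$ it says that $f_i=g'q_i$ at $p_i=g$, which is the assertion.

*Dimension two.* We derive a contradiction. A bracket of two elements of $\mathfrak h$ gives a field $T=\sum t_j\partial_{p_j}$ with $t_i\ne0$.

For each $j\neq i$, (F1) provides $k$ with $|k-i|\le1$ and $s^k_i\ne s^k_j$. Replacing $T$ by $[X_k,T]+s_j^kT$ removes component $j$, keeps component $i$ nonzero, and does not enlarge the support. Hence $\partial_{p_i}\in\mathfrak h$ whenever $\operatorname{dep}i\ge4$.

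Any $\Phi$ as in Lemma 4.1 is therefore independent of these $p_i$. If the first or last nonzero entry of $\nu$ has depth at least 6, then (F1) gives $k$ with $\operatorname{dep}k\geq5$ and $\nu(s^k)\ne0$. Then $0=X_k\Phi=\nu(s^k)\Phi$, so $\Phi=0$.

In particular, $A_{ij}=0$ if $i\ne j$ and one of the indices has depth at least 6. Since $\operatorname{rank}A>16$, we have $A_{ii}\ne0$ for some $i$ with $\operatorname{dep}i\ge9$. As $A_{ii}$ is independent of $p_i$, the function $\Psi=-K_{ii}/(2A_{ii})$ depends only on $x,y,U,U_x$. By (4.3),
$$D_y\Psi=D_xa_i=a_{i,-}p_{i-1}+a_{i,0}p_i+a_{i,+}p_{i+1}+\alpha_if_i. \tag{A.1}$$
For $\Psi_k=\partial\Psi/\partial p_k$ this gives
$$(D_y+a_k)\Psi_k=\partial(D_xa_i)/\partial p_k. \tag{A.2}$$
For $k=i\pm2,\,i\pm3$ the right side vanishes, so $\Psi_k=0$ by the preceding paragraph.

The coefficients of the $q_k$ in (A.1) give $Y_{i\pm1}\Psi=Y_{i\pm2}\Psi=0$. Applying $Y_{i+2}$ to (A.1) gives $0=X_{i+2}\Psi=f_{i+1,+}\Psi_{i+1}$. Thus $\Psi_{i+1}=0$, and (A.2) gives $a_+=0$. In the same way, $a_-=0$.

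Applying $Y_{i+1}$ to (A.1) now gives $f_{i,+}\Psi_i=\alpha_if_{i,+}$, so $\Psi_i=\alpha_i$. For $k=i$, equation (A.2) becomes $D_y\alpha_i=a_{i,0}$. Hence $s^i=0$ and $a$ is trivial, a contradiction. ∎

## 7. Conclusions

The criterion of [10], strengthened by a rank condition, classifies lattices (1.1) with general right-hand side. Linear lattices and 1)–6) have symmetries of rank at least $N-1$ in both directions at every length. For any other lattice there is a direction in which the rank never exceeds 22, whatever the length and the cutoff conditions. Chains of length 24 therefore decide the question.

We do not claim that 23 is the least possible threshold, but 3 is too small. For $\kappa\ne0,1$, the lattice $u_{n,xy}=h_n-\kappa h_{n-1}$ is not of the form (6.8), so it fails (a) and hence (c). Yet its open chain
$$u_{1,xy}=\kappa h_1,\qquad u_{2,xy}=h_2-\kappa h_1,\qquad u_{3,xy}=-h_2$$
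becomes the standard chain 3) after a shift of $u_1$, and so has symmetries of rank three in both directions. The exact threshold, and the case where a symmetry is given in one direction only, are not treated here.
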